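# Exact spectrum of spin channel modes from the unmutilated collision operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin modes of the linearized Boltzmann equation for massive spin-1/2 particles are derived from the collision integral itself, with no relaxation time ansatz, moment truncation or expansion in wavenumber. For singlet scattering with cross section $\sigma_0/\sqrt{1-4m^2/s}$, the spin part of the collision operator is a collision frequency plus an operator of rank ten. This gives exact dispersion relations at all masses and wavenumbers. The slowest spin relaxation rate lies between $1/3$ and $4/9$ times $n\sigma_0(1-K_1/K_2)^2$, and every oscillating spin mode is damped at a rate above $n\sigma_0/2$. In the massless limit all ten discrete modes are purely damped, and their critical wavenumbers are found in closed form. We also show that no nontrivial Lorentz covariant amplitude admits a spin-dependent zero mode, so gapless spin channel waves do not survive when the mutilated operator is replaced by the collision integral.

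## I. Introduction

The polarization of $\Lambda$ hyperons in heavy-ion collisions [1] has made it important to know how a spin perturbation relaxes and travels in a relativistic gas. In kinetic theory, this is a question about the spectrum of the linearized Boltzmann equation in the spin channel.

Hu and Xu [2] studied it with a mutilated collision operator. All nonzero eigenvalues are replaced by a single rate $\gamma$, and the six components of the angular momentum $J^{\mu\nu}$ are counted among the zero modes. To second order in wavenumber they found four transverse spin channel waves and two diffusive spin modes. They also computed nonrelativistic critical wavenumbers, and left open the problem of finding the nonzero eigenvalues of the full operator. Similar waves occur in hydrodynamics with conserved spin [3]. The relaxation time treatment has since been extended to all wavenumbers for a massless gas with conserved spin [4] and for a massive spinless gas [5].

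Other work allows spin to relax [6]. Wagner, Shokri and Rischke [7] closed a microscopic collision term on the six components of the spin potential, obtained damped wave equations, and evaluated the damping numerically for two interactions. Liu and Huang [8] found from the leading-order QCD collision operator that light-quark spin decays at the transport rate. An exact diagonalization is known for spinless massless $\phi^4$ theory [9]. We know of no exact spectrum of a relativistic collision integral in the spin channel.

Here we obtain such a spectrum. We remove both the mutilation and the small-wavenumber expansion of Ref. [2], and the physical conclusion changes: the spin modes are gapped, and none of them is a weakly damped long-wavelength wave.

Section II sets up the collision operator, identifies its zero modes for a general amplitude, and reduces it for singlet scattering. Section III gives the dispersion relations and bounds on the damping. Section IV compares them with earlier results, Sec. V classifies the modes in the massless limit, and Sec. VI concludes. The longer proofs are in the appendices. We set $\hbar=c=k_B=1$, use the metric $(+,-,-,-)$, and write $z=m/T$. As in Ref. [2], the background is an unpolarized Boltzmann gas at rest, with density $n$.

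## II. Unmutilated collision operator

Let $f$ be the $2\times2$ distribution matrix in the rest-frame spin basis. At zeroth order in gradients, its collision term has the Waldmann–Snider form [10, 11]:

$$
p_1\cdot\partial f_1=\mathrm{Tr}_2\!\int\! dP_2\Big(\int_{34}\mathcal T(f_3\otimes f_4)\mathcal T^\dagger-\tfrac12\{\Gamma_{12},f_1\otimes f_2\}-i[h_{12},f_1\otimes f_2]\Big).\tag{1}
$$

Here $dP=d^3p/[(2\pi)^3E]$ and $\int_{34}=\int dP_3dP_4\,\delta^{(4)}(p_1+p_2-p_3-p_4)$. The $4\times4$ matrix $\mathcal T$ is the amplitude for $34\to12$, with constants absorbed, and $h$ is the Hermitian dispersive part of the forward amplitude. Unitarity gives

$$
\int_{34}\mathcal T\mathcal T^\dagger=\Gamma_{12},\qquad \int_{12}\mathcal T^\dagger\mathcal T=\Gamma_{34}.
$$

The normalization is $\mathrm{Tr}\,\Gamma_{12}=4E_1E_2\,\sigma v_M$, where $\sigma(s)$ is the spin-averaged cross section and $v_M$ is the Møller velocity.

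Nonlocal corrections [12] multiply gradients by shifts of the order of the Compton wavelength. They vanish on static uniform perturbations and therefore cannot change the zero modes. At finite wavenumber they are of relative order $k/m$. We omit them; the operator of Ref. [2] likewise contains no gradients.

Put $f=f_0(1+\chi)$ with $\chi=a+\mathbf b\cdot\boldsymbol\tau$, where $\boldsymbol\tau$ denotes the Pauli matrices, and let $X_{12}=\chi_1\otimes1+1\otimes\chi_2$. Then $(\partial_t+\mathbf v\cdot\nabla)\chi=-L\chi$, with

$$
(L\chi)_1=\frac1{E_1}\mathrm{Tr}_2\!\int\! dP_2\,f_{02}\Big(\tfrac12\{\Gamma_{12},X_{12}\}+i[h_{12},X_{12}]-\int_{34}\mathcal TX_{34}\mathcal T^\dagger\Big).\tag{2}
$$

Let $\langle\cdots\rangle$ be the normalized average with weight $d^3p\,e^{-E/T}$, and let $(\chi,\chi')=\frac12\langle\mathrm{Tr}\,\chi^\dagger\chi'\rangle$. Symmetrizing in the particle labels and using unitarity gives, for Hermitian $\chi$,

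$$
(\chi,L\chi)=\frac1{4n}\int dP_1dP_2\int_{34}f_{01}f_{02}\,\big\|X_{12}\mathcal T-\mathcal TX_{34}\big\|^2,\tag{3}
$$

where $\|M\|^2=\mathrm{Tr}\,M^\dagger M$. Two general statements follow. They are proved in Appendix A by adapting the Coleman–Mandula argument [13].

**(i)** If $\mathcal T$ is Lorentz covariant and nonzero on a set of collisions of positive measure, every zero mode of $L$ has $\mathbf b=0$.

**(ii)** Suppose also that parity is conserved and that the spin-averaged differential cross section lies between two positive constants. Then there is a rate $\gamma_*>0$ such that, for $k<\gamma_*/2$, exactly five modes have damping rate below $\gamma_*/2$. At $k=0$ they are $1$ and $p^\mu$.

To find the gapped spin modes explicitly, consider singlet scattering:

$$
\mathcal T=t(s,\theta)\,|0\rangle_{12}\langle0|_{34},
$$

where $|0\rangle$ is the spin singlet in the center-of-mass frame and the angular dependence of $t$ is arbitrary. For identical fermions with short-range forces, this channel dominates at low energy.

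Both $\Gamma_{12}$ and $h_{12}$ are now proportional to $\Pi=\frac14(1-\boldsymbol\tau_1\cdot R\boldsymbol\tau_2)$. The rotation $R$ compares the two spins after both have been boosted to the center-of-mass frame. It is parallel transport from $p_2$ to $p_1$ along the geodesic of the mass shell. For $\chi=\mathbf b\cdot\boldsymbol\tau$,

$$
\langle0|X_{34}|0\rangle=0,\qquad \mathrm{Tr}_2[\Pi,X_{12}]=0,\qquad \tfrac12\mathrm{Tr}_2\{\Pi,X_{12}\}=\tfrac12(\mathbf b_1-R\mathbf b_2)\cdot\boldsymbol\tau .
$$

The gain term thus drops out of the spin channel, as it does for nonrelativistic $s$-wave collisions [14]. The scalar $a$ decouples and obeys the ordinary linearized Boltzmann equation, so sound is unaffected. The spin channel obeys

$$
L\mathbf b=n\big\langle\sigma v_M(\mathbf b-R\mathbf b')\big\rangle',\tag{4}
$$

where primes refer to the collision partner. This operator is self-adjoint.

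Let $U=p/m$, and let $S$ be the four-vector obtained by boosting $(0,\mathbf b)$. Parallel transport sends $S'$ to

$$
S'-\frac{U\cdot S'}{1+U\cdot U'}\,(U+U').
$$

With $F^{\mu\nu}=U^\mu S^\nu-U^\nu S^\mu$, it follows that

$$
(1+U\cdot U')\,\mathbf b\cdot R\mathbf b'=-S\cdot S'-\tfrac12F^{\mu\nu}F'_{\mu\nu}.\tag{5}
$$

The right side is a sum of ten products. This singles out the cross section

$$
\sigma(s)=\frac{\sigma_0}{\sqrt{1-4m^2/s}},\qquad \sigma v_M=\sigma_0\,xx'(1+U\cdot U'),\qquad x\equiv\frac mE .\tag{6}
$$

It is constant at high energy and follows the Maxwell-molecule law at low energy.

Define the matrices $A=1-(1-x)\hat{\mathbf p}\hat{\mathbf p}^T$ and $B=x+(1-x)\hat{\mathbf p}\hat{\mathbf p}^T$. Then

$$
xF^{0i}=(A\mathbf b)^i,\quad xS^i=(B\mathbf b)^i,\quad xF^{ij}=\epsilon^{ijk}(\mathbf v\times\mathbf b)^k,\quad xS^0=\mathbf v\cdot\mathbf b .
$$

In units of $\nu_0=n\sigma_0$, Eq. (4) becomes exactly

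$$
L=1+rx-\sum_{a=1}^{10}\eta_a|\phi_a\rangle\langle\phi_a|,\qquad r\equiv\langle x\rangle=\frac{K_1(z)}{K_2(z)}.\tag{7}
$$

The six fields $\phi_a=A\mathbf e_j,\ B\mathbf e_j$ have $\eta_a=+1$. The four fields $\phi_a=\mathbf v\times\mathbf e_j,\ \mathbf v$ have $\eta_a=-1$. Equation (7) resembles a mutilated operator, but it involves no approximation beyond Eq. (1), and it has no zero mode.

## III. Exact dispersion relations

Take $\mathbf b\propto e^{-i\omega t+i\mathbf k\cdot\mathbf x}$ with $\mathbf k=k\mathbf e_3$, and set

$$
\lambda=i\omega/\nu_0,\qquad \kappa=k/\nu_0,\qquad w=v_3,\qquad d=1+rx+i\kappa w-\lambda .
$$

The modes solve $(L+i\kappa w-\lambda)\mathbf b=0$. The damping rate is $\nu_0\,\mathrm{Re}\,\lambda$, and a mode oscillates if $\mathrm{Im}\,\lambda\ne0$.

A finite-rank term does not move the essential spectrum. The continuum is therefore the half-ellipse

$$
\{1+rx+i\kappa w:\ x\ge0,\ x^2+w^2\le1\}.\tag{8}
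$$

Outside it, $\mathbf b=d^{-1}\sum_a\eta_a\phi_a(\phi_a,\mathbf b)$. A solution exists precisely when $\det(\eta-G)=0$, where $\eta=\mathrm{diag}(\eta_a)$ and $G_{ab}=\langle\phi_a\cdot\phi_b/d\rangle$.

Averaging over the azimuth splits $G$ into four blocks:

- the transverse block $(A\mathbf e_2,B\mathbf e_2,\mathbf v\times\mathbf e_1)$ and a rotated copy of it;
- the longitudinal block $(A\mathbf e_3,B\mathbf e_3,\mathbf v)$;
- the single longitudinal field $\mathbf v\times\mathbf e_3$.

With $q=1-x^2-w^2$ and $\eta_0=\mathrm{diag}(1,1,-1)$, the dispersion relations for all $z$ and $\kappa$ are

$$
\det\big(\eta_0-\langle N_T/d\rangle\big)=0,\qquad \det\big(\eta_0-\langle N_L/d\rangle\big)=0,\qquad 1+\langle q/d\rangle=0,\tag{9}
$$

where

$$
N_T=\begin{pmatrix}1-\frac q2&x&w\\x&x^2+\frac q2&xw\\w&xw&w^2+\frac q2\end{pmatrix},\qquad
N_L=\begin{pmatrix}1-w^2&x&xw\\x&x^2+w^2&w\\xw&w&1-x^2\end{pmatrix}.
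$$

The polar integral is elementary, so each entry reduces to one integral over energy.

**The slowest rate.** The reflection $\mathcal P\mathbf b(\mathbf p)=\mathbf b(-\mathbf p)$ commutes with $L$. The fields with $\eta_a=+1$ are even and those with $\eta_a=-1$ are odd. Hence

$$
L\ge1\quad\text{on odd fields}.\tag{10}
$$

On even fields the Birman–Schwinger principle applies. For $\lambda<1$, the inequality $L\ge\lambda$ is equivalent to $G_0(\lambda)\le1$, where

$$
G_0(\lambda)=\Big\langle\frac{N_0(x)}{1+rx-\lambda}\Big\rangle,\qquad N_0(x)=\begin{pmatrix}\frac{2+x^2}3&x\\x&\frac{1+2x^2}3\end{pmatrix}.\tag{11}
$$

The lowest eigenvalue $\lambda_1$ of $L$ is thus the smallest root of $\det(1-G_0)=0$, and it is triply degenerate. With $\delta=1-K_1/K_2$, Appendix B proves that for every mass

$$
\boxed{\ \delta^2\max\Big\{\frac13,\frac{2(1+r)}9\Big\}\le\lambda_1\le\frac49\,\delta^2 .\ }\tag{12}
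$$

The two sides differ by a factor of at most $4/3$, and both constants $1/3$ and $4/9$ are optimal:

- As $z\to0$, $G_0\to\mathrm{diag}(\frac23,\frac13)/(1-\lambda)$, so $\lambda_1\to1/3$.
- As $z\to\infty$, $\delta=3/(2z)+O(z^{-2})$, so $\lambda_1=z^{-2}[1+O(1/z)]$.

Because $i\kappa w$ is anti-Hermitian, $\|\mathbf b(t)\|\le e^{-\lambda_1\nu_0t}\|\mathbf b(0)\|$ at every wavenumber.

**Oscillating modes.** Spin relaxes slowly for heavy particles, so one might still expect weakly damped waves. A Krein signature argument excludes them.

Let $\mathbf b=\mathbf b_e+\mathbf b_o$ be an eigenfunction, split into even and odd parts. Since $w$ anticommutes with $\mathcal P$, the operator $\mathcal P(L+i\kappa w)$ is Hermitian. The imaginary part of $(\mathcal P\mathbf b,(L+i\kappa w-\lambda)\mathbf b)=0$ then gives

$$
\mathrm{Im}\,\lambda\,\big(\|\mathbf b_e\|^2-\|\mathbf b_o\|^2\big)=0 .\tag{13}
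$$

An oscillating mode therefore has half of its norm in the odd sector. By Eq. (10),

$$
\mathrm{Re}\,\lambda\,\|\mathbf b\|^2=(\mathbf b,L\mathbf b)\ge\lambda_1\|\mathbf b_e\|^2+\|\mathbf b_o\|^2 .
$$

The continuum has $\mathrm{Re}\,\lambda\ge1$. For the whole spectrum, at all $z$ and $\kappa$, we conclude that

$$
\boxed{\ \mathrm{Im}\,\lambda\ne0\quad\Longrightarrow\quad\mathrm{Re}\,\lambda\ge\frac{1+\lambda_1}2>\frac12 .\ }\tag{14}
$$

Since $|\mathrm{Im}\,\lambda|\le\kappa$, a wave is attenuated by at least the factor $e^{-\pi\nu_0/k}$ in each period. It cannot propagate in the hydrodynamic regime $k\ll\nu_0$.

This conclusion does not depend on the special form (6). For any singlet cross section with bounded $\sigma v_M$, Appendix C shows that an oscillating eigenmode has

$$
-\mathrm{Im}\,\omega\ \ge\ \frac12\inf_{\mathbf p}\Big\langle x'^2\frac{g_+g_-}{g_++g_-}\Big\rangle',\tag{15}
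$$

where $g_\pm$ is $n\sigma v_M$ for the pair $(\pm\mathbf p,\mathbf p')$.

**Short wavelengths.** Return to the cross section (6). Pointwise, $\sum_a\phi_a\phi_a^T=(1+x^2+v^2)\mathbb 1=2\cdot\mathbb 1$. For $\mathrm{Re}\,\lambda<1$ we have $|d|^2\ge r^2x^2+(\kappa w-\mathrm{Im}\,\lambda)^2$. The angular average of the resulting bound on $1/|d|$ is largest at $\mathrm{Im}\,\lambda=0$, so

$$
\|G\|\le2\Big\langle\frac1{|d|}\Big\rangle\le\Big\langle\frac2{\kappa v}\,\mathrm{arsinh}\frac{\kappa v}{rx}\Big\rangle .\tag{16}
$$

The right side decreases to zero as $\kappa$ grows. Once it is below one, $\eta-G$ is invertible. For every mass there is thus a finite critical wavenumber beyond which no mode is slower than the continuum.

## IV. Comparison with earlier results

- **Zero modes.** In terms of the rest-frame spin, the invariants $J^{ij}$ and $J^{0i}$ of Ref. [2] correspond to $\mathbf b=\mathbf e$ and $\mathbf b=\mathbf e\times\mathbf p/(E+m)$. Their conservation in each collision is an assumption, imposed in Ref. [15] through an extra factor in the transition rate. Statement (i) shows that no covariant amplitude makes them zero modes of Eq. (2). Total angular momentum is still conserved, because spin is exchanged with orbital motion.

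  For the operator (7), the Rayleigh quotient of $J^{ij}$ is $4\delta^2/9$, while that of $J^{0i}$ exceeds one. Thus $J^{ij}$ is an asymptotically exact slow variable for heavy particles. Its partner $J^{0i}$, which a wave also needs, decays at the collision rate.

- **Relaxation time.** The closure of Ref. [7] keeps only the dipole tensor $\Sigma^{\mu\nu}$, whose spatial components correspond to $\mathbf b=A\mathbf e/x$. Projecting Eq. (7) on this field gives the rate

$$
\lambda_\Sigma=\frac{\big\langle(1+rx)\frac{2+x^2}{3x^2}\big\rangle-\big\langle\frac{2+x^2}{3x}\big\rangle^2-1}{\big\langle\frac{2+x^2}{3x^2}\big\rangle}.\tag{17}
$$

  As $z\to0$, $\langle E\rangle^2/\langle E^2\rangle\to3/4$ and $\lambda_\Sigma\to1/2$. For large $z$, with $\epsilon=E/m-1$, one finds $\lambda_\Sigma\simeq\frac43\langle\epsilon^2\rangle-\frac49\langle\epsilon\rangle^2\simeq4/z^2$.

  For this interaction the closure overestimates the exact rate by a factor of $3/2$ for light particles and by a factor of four for heavy ones. It does reproduce the scaling of the relaxation time as $z^2$, seen numerically in Ref. [7]. In Eq. (4) the relaxation comes entirely from the Thomas–Wigner rotation $R$. A related mechanism for diffusing heavy quarks was studied in Ref. [16].

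- **Nonrelativistic limit.** Let $z\to\infty$ at fixed $\kappa/\sqrt z$, with $\mathrm{Re}\,\lambda<1$. Both determinants in Eq. (9) reduce to $2\langle(2-\lambda+i\kappa w)^{-1}\rangle=1$, with Gaussian $w$. This is the longitudinal equation $\Phi_1=0$ of Ref. [2], with the collision rate now fixed at $2\nu_0$. Here it governs all three spin directions, so the transverse modes also diffuse.

## V. The spin modes in the massless limit

In the limit $z\to0$, understood with $k,\nu_0\ll m$, the discrete modes can be classified completely. We have $x,r\to0$, the variable $w$ is uniform on $[-1,1]$, and the continuum shrinks to the segment $1+i\kappa[-1,1]$. Away from this segment the determinants converge locally uniformly.

For $\mathrm{Re}\,y>0$, let $Q=\langle(y+iw)^{-1}\rangle=\arctan(1/y)$ and define

$$
P=\Big\langle\frac{w^2}{y^2+w^2}\Big\rangle=1-yQ,\quad W=\Big\langle\frac{1-w^2}{y+iw}\Big\rangle=Q-yP,\quad V=\Big\langle\frac{1+w^2}{2(y+iw)}\Big\rangle=\frac{Q+yP}2 .
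$$

Put $y=(1-\lambda)/\kappa$ and use $\langle w/(y+iw)\rangle=-iP$. The three equations (9) factorize as

$$
(2\kappa-W)(\kappa^2-V^2-P^2)=0,\qquad(\kappa-W)(\kappa^2+\kappa W-P)=0,\qquad\kappa+W=0 .\tag{18}
$$

As defined by their integrals, $W$ and $V$ are odd in $y$ and $P$ is even. Roots with $\mathrm{Re}\,\lambda>1$ are therefore found by reversing the sign of $W$. Since $\mathrm{Re}\,W>0$ for $\mathrm{Re}\,y>0$, only the five equations in Table I remain.

| Channel | Equation for $\mathrm{Re}\,y>0$ | $\lambda$ | $\lambda$ at $\kappa=0$ | Modes | Critical $\kappa_o$ |
|---|---|---|---|---|---|
| T | $V^2+P^2=\kappa^2$ | $1\mp\kappa y$ | $1/3,\ 5/3$ | $2+2$ | $\sqrt{1+\pi^2/16}$ |
| T | $W=2\kappa$ | $1-\kappa y$ | $2/3$ | $2$ | $\pi/4$ |
| L | $W=\kappa$ | $1\mp\kappa y$ | $1/3,\ 5/3$ | $1+1$ | $\pi/2$ |
| L | $(\kappa^2+\kappa W)/P=1$ | $1-\kappa y$ | $2/3$ | $1$ | $\sqrt{1+\pi^2/16}-\pi/4$ |
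| L | $\kappa W+P=\kappa^2$ | $1+\kappa y$ | $2$ | $1$ | $\sqrt{1+\pi^2/16}+\pi/4$ |

*Table I. All discrete transverse (T) and longitudinal (L) spin modes in the massless limit. Each equation has exactly one root for $0<\kappa<\kappa_o$ and none for $\kappa\ge\kappa_o$. The root is real.*

To prove the table we use the following signs, established in Appendix D for $\mathrm{Re}\,y>0$ and $\mathrm{Im}\,y>0$:

$$
\mathrm{Im}\,P<0,\qquad\mathrm{Im}\,W<0,\qquad\mathrm{Im}(V^2+P^2)<0,\qquad\mathrm{Im}(W/P)>0 .\tag{19}
$$

The left side of each equation is real on the positive axis and has an imaginary part of strict sign in this quadrant. By conjugation, every root is real. The left side is also strictly monotone on the positive axis, because a critical point would make its imaginary part change sign in the quadrant.

The endpoint values now determine when a root exists. At $y=0^+$ we have $P=1$, $W=\pi/2$ and $V=\pi/4$. At large $y$ we have $W\simeq V\simeq2/(3y)$ and $P\simeq1/(3y^2)$. These give $\kappa_o$ and the values at $\kappa=0$.

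It remains to check the rays $\mathrm{Re}\,y=0$, $|y|>1$. There $W$ is imaginary and nonzero while $P$ is real, which rules out every equation containing $W$. Moreover,

$$
V^2+P^2=\Big\langle\frac{(1+w)^2}{2(y+iw)}\Big\rangle\Big\langle\frac{(1-w)^2}{2(y+iw)}\Big\rangle<0,
$$

which rules out the first equation. The classification is complete.

Two consequences are worth noting.

- **No discrete spin mode propagates at any wavenumber.** The slowest branches are $\lambda=\frac13+\frac{33}{80}\kappa^2+\cdots$ (transverse) and $\lambda=\frac13+\frac3{10}\kappa^2+\cdots$ (longitudinal). Every branch ends on the continuum. The onset transition of relaxation time models [2, 17] thus also occurs for a true collision integral.

- **The waves of the six-moment closure are spurious for this interaction.** Projection on $\Sigma^{\mu\nu}$ gives $(\frac12-\lambda)(\frac32-\lambda)+\kappa^2/4=0$. This predicts waves for $\kappa>1$, with limiting speed $1/2$ as in Refs. [3, 4]. The exact transverse branches instead reach the continuum at $\kappa_o\approx1.27$ while still purely damped.

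## VI. Summary and outlook

For singlet scattering with the cross section (6), we reduced the spin channel of the linearized Boltzmann equation exactly to the dispersion relations (9). They hold at every mass and wavenumber. They determine the spin relaxation rate, which Eq. (12) brackets within a factor of $4/3$, and they show that oscillating modes are damped on the collision time scale. In the massless limit Table I lists all discrete modes. For general amplitudes, statements (i) and (ii) leave only the five ordinary hydrodynamic modes.

Some questions remain open. At nonzero mass, Eq. (14) bounds the damping of oscillating roots but does not exclude such roots. The gap in statement (ii) is not explicit. Quantum statistics, gradient corrections to the collision term, and collisions with gluons are not included. Equation (7) provides an exact benchmark for approximations that incorporate these effects.

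## Appendix A: Zero modes for a general amplitude

*Proof of (i).* Since $L$ commutes with Hermitian conjugation, it suffices to consider Hermitian $\chi$. If Eq. (3) vanishes, then

$$
X_{12}\mathcal T=\mathcal TX_{34}\tag{A1}
$$

for almost every collision. Collisions with fixed $s>4m^2$ and $0<\theta<\pi$ form one Lorentz orbit. By Fubini's theorem, there is such an orbit on which $\mathcal T\ne0$ and Eq. (A1) holds almost everywhere. Its four momenta are distinct.

Let $\mathcal N$ be the space of smooth Hermitian fields that satisfy Eq. (A1) on this whole orbit. It is Lorentz invariant and closed under the bracket $i[\chi,\chi']$. It contains every average of Lorentz transforms of $\chi$ against a smooth, compactly supported function on the group.

Suppose $\mathbf b\ne0$. Then one of these averages has a nonzero spin part at some point. Its bracket with a suitably rotated copy is traceless and nonzero. The traceless elements of $\mathcal N$ therefore form a nonzero Lie algebra $\mathfrak g$ of vector fields under the cross product. By Lorentz invariance, evaluation at any point maps $\mathfrak g$ onto $\mathbb R^3$.

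Let $I_p$ be the ideal of fields in $\mathfrak g$ that vanish at $p$. For $p'\ne p$, the values of $I_p$ at $p'$ form an ideal of $(\mathbb R^3,\times)$, which is either $0$ or $\mathbb R^3$.

Suppose it is $0$ for one pair. By Lorentz invariance the same holds for all pairs at that distance on the mass shell. Any two points can be joined by steps of that length, so $I_p=0$ and $\mathfrak g\cong so(3)$. The Lorentz group then acts on $\mathfrak g$ by automorphisms, with rotations acting nontrivially. This gives a nonzero homomorphism from the simple six-dimensional algebra $so(1,3)$ into $so(3)$, which is impossible.

We can therefore choose fields in $I_{p_2}$, $I_{p_3}$ and $I_{p_4}$ whose values at $p_1$ are $\mathbf e_1$, $\mathbf e_2$ and $\mathbf e_1$. Their iterated cross product equals $\mathbf e_2$ at $p_1$ and vanishes at the other three momenta. Equation (A1) becomes $(\mathbf e_2\cdot\boldsymbol\tau\otimes1)\mathcal T=0$. Hence $\mathcal T=0$, a contradiction.

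*Proof of (ii).* By (i), the form (3) vanishes only on scalar collision invariants, which are spanned by $1$ and $p^\mu$ [11].

Parity makes $\mathrm{Tr}_2\Gamma$ and $\mathrm{Tr}_2h$ multiples of the identity. The $h$ term therefore drops out of Eq. (2), and $L=\nu(p)-K$. The collision frequency $\nu=n\langle\sigma v_M\rangle'$ is bounded above and below by positive constants.

The entries of $K$ are dominated pointwise by a multiple of the sum of the scalar gain and loss integral operators for a constant cross section. Their difference is compact on $L^2$ [18], and the loss operator is Hilbert–Schmidt, so both are compact. An operator on $L^2$ that is dominated pointwise by a compact positive operator is itself compact [19]. Hence $K$ is compact.

Suppose that normalized fields $\chi_j$, orthogonal to $1$ and $p^\mu$, had $\mathrm{Re}(\chi_j,L\chi_j)\to0$. By weak lower semicontinuity, any weak limit would be a collision invariant, and hence zero. Then $K\chi_j\to0$, which contradicts $\inf\nu>0$.

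Together with the conservation laws, this gives $L=0\oplus L'$, with a five-dimensional first block and $\mathrm{Re}\,L'\ge\gamma_*>0$. On the line where the damping rate equals $\gamma_*/2$, the resolvent has norm at most $2/\gamma_*$. The streaming term has norm at most $k$. For $k<\gamma_*/2$ no spectrum crosses this line, so exactly five modes lie on its slow side.

## Appendix B: Bounds on the slowest rate

For the upper bound, take the constant unit field $\mathbf b=\mathbf e$ in Eq. (7):

$$
(\mathbf e,L\mathbf e)=1+r^2-\Big(\frac{2+r}3\Big)^2-\Big(\frac{1+2r}3\Big)^2=\frac49\delta^2 .
$$

This is less than one, so $\lambda_1$ is an eigenvalue below the continuum.

For the lower bound, put $c=1-\lambda>0$. The matrix $N_0(x)$ is positive semidefinite for every real $x$, since its trace is positive and its determinant is $\frac29(1-x^2)^2$. It is quadratic in $x$, so

$$
\frac{d^2}{dx^2}\frac{N_0(x)}{c+rx}=\frac{2r^2N_0(-c/r)}{(c+rx)^3}\ge0\qquad(0\le x\le1).
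$$

A convex function lies below its chord, and $\langle x\rangle=r$. Therefore

$$
G_0\le\frac\delta{3c}\begin{pmatrix}2&0\\0&1\end{pmatrix}+\frac r{c+r}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
$$

For $\lambda\le1/3$ we have $3c>2\delta$. The right side is then at most the identity precisely when

$$
\frac r{c+r}\Big(\frac{3c}{3c-2\delta}+\frac{3c}{3c-\delta}\Big)\le1 .
$$

Clearing denominators and using $r+\delta=1$, this condition becomes

$$
D(\lambda)\equiv2\delta^2(1+r-\lambda)-9\lambda(1-\lambda)^2\ge0 .
$$

At $\lambda=\delta^2/3$,

$$
D=\delta^2(1-\delta)\big(1-\delta+\tfrac13\delta^2+\tfrac13\delta^3\big)\ge0 .
$$

At $\lambda=2\delta^2(1+r)/9$,

$$
D=2\delta^2\lambda\,\big[(1+r)(2-\lambda)-1\big]\ge0 .
$$

Both values of $\lambda$ are at most $1/3$. This proves Eq. (12).

## Appendix C: Arbitrary singlet cross sections

Equation (4) gives $(\mathbf b,L\mathbf b)=\frac12\langle\langle g_+|\mathbf b-R_+\mathbf b'|^2\rangle\rangle$, where $R_\pm$ is the rotation for the pair $(\pm\mathbf p,\mathbf p')$. For odd $\mathbf b$, average this expression with its image under $\mathbf p\to-\mathbf p$:

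$$
\begin{aligned}
(\mathbf b,L\mathbf b)&=\tfrac14\big\langle\big\langle g_+|R_+^{-1}\mathbf b-\mathbf b'|^2+g_-|R_-^{-1}\mathbf b+\mathbf b'|^2\big\rangle\big\rangle\\
&\ge\tfrac14\Big\langle\Big\langle\frac{g_+g_-}{g_++g_-}\big|(R_+^{-1}+R_-^{-1})\mathbf b\big|^2\Big\rangle\Big\rangle .
\end{aligned}
$$

The second line follows from the Cauchy–Schwarz inequality.

Let $\alpha$ be the angle between $\mathbf p$ and $\mathbf p'$, and let $\rho=|\mathbf p||\mathbf p'|/[(E+m)(E'+m)]$. The Wigner rotations $R_\pm$ turn in opposite senses about $\mathbf p\times\mathbf p'$, through angles $\Theta_\pm$ given by

$$
\tan\frac{\Theta_\pm}2=\frac{\rho\sin\alpha}{1\mp\rho\cos\alpha}.
$$

Hence $\frac12(\Theta_++\Theta_-)=\arg(1-\rho^2+2i\rho\sin\alpha)$. Its cosine is at least $(1-\rho^2)/(1+\rho^2)$, which is at least $x'$ because $\rho^2\le(E'-m)/(E'+m)$. It follows that

$$
\big|(R_+^{-1}+R_-^{-1})\mathbf b\big|^2\ge4x'^2|\mathbf b|^2 .
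$$

On odd fields, $L$ is thus bounded below by the infimum in Eq. (15). On even fields $L\ge0$. Equation (13) holds for every singlet cross section, and Eq. (15) follows.

## Appendix D: Signs of the massless functions

In the open first quadrant $\mathrm{Im}\,y^2>0$, so the integral defining $P$ gives $\mathrm{Im}\,P<0$. For the other three functions in Eq. (19) we examine the boundary. All are real on the positive real axis.

For $y=0^++i\xi$ with $0<\xi<1$, put $\ell=\mathrm{artanh}\,\xi$. Then $Q=\pi/2-i\ell$, and

$$
P=1-\xi\ell-\tfrac{i\pi}2\xi,\qquad W=(1-\xi^2)Q-i\xi,\qquad 2V=(1+\xi^2)Q+i\xi .
$$

These give

$$
\begin{aligned}
\mathrm{Im}\,W&=-(1-\xi^2)\ell-\xi<0,\\
\mathrm{Im}(V^2+P^2)&=-\tfrac\pi4\big[(1-\xi^2)^2\ell+\xi(3-\xi^2)\big]<0,\\
\mathrm{Im}(W\bar P)&=\tfrac{\pi^2}4\xi(1-\xi^2)-\big[(1-\xi^2)\ell+\xi\big](1-\xi\ell)\\
&\ge\big(\tfrac{\pi^2}4-2\big)\xi(1-\xi^2)>0 .
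\end{aligned}
$$

The last inequality uses $\xi\le\ell\le\xi/(1-\xi^2)$.

For $\xi>1$, the integral definitions show that $P<0$ and that $W$ and $V$ are negative imaginary. Thus $\mathrm{Im}\,W<0$, $\mathrm{Im}(V^2+P^2)=0$ and $\mathrm{Im}(W/P)>0$. In particular, $P$ has no zero in the closed quadrant.

The singularities at $y=i$ grow at most like a squared logarithm. At infinity, $W$ and $V^2+P^2$ vanish, while $W/P=2y+O(1/y)$. The Phragmén–Lindelöf maximum principle therefore extends the boundary signs to strict inequalities inside the quadrant. This proves Eq. (19).
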